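# Convergence of the relation between flat connections on higher genus Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Hoker, Enriquez, Schlotterer and Zerbini related the meromorphic Enriquez connection to the single-valued D'Hoker–Hidding–Schlotterer connection by a gauge transformation and a Lie algebra automorphism. Their relation is an identity of formal series in non-commuting generators $a^K,b_K$. In this paper we prove that all of these series converge absolutely on every compact Riemann surface, so that the relation holds in any Banach algebra when the $b_K$ are small. For a suitable marking, the radius of convergence is bounded below by a positive constant that depends only on the genus. It never exceeds $1/2$, and it tends to $1/2$ when the $\mathfrak A$-cycles are pinched. In contrast with genus one, the automorphism itself diverges beyond $1/2$ whenever the imaginary part of the period matrix is not diagonal. The lower bound extends to the connections in any number of variables.

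## 1 Introduction

Many integrals of perturbative quantum field theory and string theory are expressed through polylogarithms, the iterated integrals generated by a flat connection on a Riemann surface. At genus one the relevant connections [5, 6] are built from the Kronecker function, which is meromorphic in its expansion variable. One may therefore replace the formal generators by matrices, and read off the growth of the integration kernels from the poles. The higher-genus counterparts are the meromorphic multiple-valued connection of Enriquez [2] and the single-valued connection of D'Hoker, Hidding and Schlotterer (DHS) [3]. Both are defined as formal series.

D'Hoker, Enriquez, Schlotterer and Zerbini [1] constructed a gauge transformation and an automorphism which relate these two connections, and D'Hoker and Schlotterer [4] extended the construction to several variables. These results hold order by order in the generators. So do the convolution formulas of [7], the degeneration formulas of [8, 9] and the extension to moduli directions of [10]. Analytic representations of the Enriquez connection are available in special cases: Poincaré series on part of moduli space [11], and Kronecker forms for commuting generators [12]. We know of no earlier result on the convergence of the gauge transformation or of the automorphism beyond genus one.

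In the present paper we shall prove convergence on every surface, with bounds that remain uniform near the boundary of moduli space, and determine the largest possible radius of convergence.

### 1.1 The radius of convergence

Let $\Sigma$ be a compact Riemann surface of genus $h\ge1$, with universal cover $\tilde\Sigma$ and a point $p$. A *marking* is a choice of standard generators $\mathfrak A^K,\mathfrak B_K$ of the fundamental group of $\Sigma_p=\Sigma\smallsetminus\{p\}$, as in [1]. The connections take values in the completed free Lie algebra $\mathfrak g$ on $a^1,\dots,a^h,b_1,\dots,b_h$. The relation of [1] reads
$$
\mathcal K_{\rm E}(x;a,b)=\mathcal U(x)^{-1}\mathcal J_{\rm DHS}(x;\hat a,\hat b)\,\mathcal U(x)-\mathcal U(x)^{-1}d\,\mathcal U(x),\tag{1.1}
$$
where $\mathcal U$ is the gauge transformation and $(a,b)\mapsto(\hat a,\hat b)$ is the automorphism.

For a series $F=\sum_wF^w\,w$ over words in $a,b$, with coefficients in a normed space, we set
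$$
\|F\|_\rho=\sum_w\rho^{|w|}\,\|F^w\|,
$$
where $|w|$ counts the letters $b$ in $w$. This norm is submultiplicative. Functions and forms are measured in the supremum norm.

**Definition 1.1.** The *radius of convergence* $R$ is the supremum of all $\rho$ for which $\hat a$, $\hat b$, $\mathcal U^{\pm1}$, $d\,\mathcal U$, $\mathcal J_{\rm DHS}(x;\hat a,\hat b)$ and $\mathcal K_{\rm E}(x;a,b)$ have finite norm $\|\cdot\|_\rho$ on each compact subset of $\tilde\Sigma$ that avoids the preimages of $p$.

Thus (1.1) holds for elements of any Banach algebra with $\|b_K\|<R$. The $a^K$ are unrestricted, because each series is at most linear in them. Taking path-ordered exponentials turns the relation between the generating series of polylogarithms,
$$
\boldsymbol\Gamma_{\rm E}(x,y;a,b)=\mathcal U(x)^{-1}\,\boldsymbol\Gamma_{\rm DHS}(x,y;\hat a,\hat b)\,\mathcal U(y),
$$
into an identity of analytic functions on the same domain.

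### 1.2 Bounds on the radius

Our lower bound depends on the surface through a single number.

**Definition 1.2.** A *system of cylinders of margin* $\mu\in(0,1]$ consists of $h$ disjoint holomorphic embeddings into $\Sigma$ of cylinders
$$
\{z=u+iv\in\mathbb C/\mathbb Z:\ -\mu<v<m_K+\mu\},\qquad m_K\ge\mu .
$$
We require that the parts $C_K=\{0\le v\le m_K\}$ avoid $p$, and that their circles $v={\rm const}$ be freely homotopic to $\mathfrak A^K$ in $\Sigma_p$.

Every marked surface has such a system for some $\mu$.

**Theorem 1.3.** *There is an absolute constant $c>0$ for which the following statements hold.*

1. *If there is a system of cylinders of margin $\mu$, then $R\ge c\,\mu^3/h^4$. Every pointed surface of genus $h$ has a marking with $R\ge c_h$, where $c_h>0$ depends only on $h$.*
2. *One always has $R\le\frac12$. If the imaginary part of the period matrix is not diagonal, then for each $\rho>\frac12$ one of the series $\hat b_I$ already has infinite norm $\|\hat b_I\|_\rho$.*
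3. *If the cylinders $C_K$ are stretched to a common length $m$ while their complement is kept fixed, then $R\to\frac12$ as $m\to\infty$.*

In particular, the supremum of $R$ over marked surfaces equals $\frac12$ in every genus. Theorem 7.1 extends the lower bound of item 1 to several variables.

The proof replaces the monodromy conditions of [1] by one quadratic integral equation. Geometrically, this equation compares a Schottky bundle, in the sense of [13, 14], with a bundle whose $\bar\partial$-operator has harmonic coefficients. Solving such an equation with a Green operator and majorants is the classical method of deformation theory [15], and harmonic coordinates for vector bundles appear in [16]. The uniformity in the moduli needs additional estimates, which we obtain from Bloch's theorem and the flat geometry of Abelian differentials.

### 1.3 Further directions

We do not determine $R$ for an individual surface, and we do not expect the powers of $\mu$ and $h$ in item 1 to be optimal. It also remains open whether the automorphism must diverge beyond $\frac12$ when $h\geq 2$ and the imaginary part of the period matrix is diagonal.

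### Organization

Section 2 reviews the connections. Section 3 derives the integral equation and a criterion for convergence. The three items of Theorem 1.3 are proved in sections 4, 5 and 6, and section 7 treats several variables. The uniform estimates are proved in appendix A.

## 2 Review of the flat connections

Let $\omega_I$ be the holomorphic differentials normalized on the $\mathfrak A$-cycles, and let $Y$ be the imaginary part of the period matrix. Indices are raised with $Y^{-1}$, whose entries are $Y^{IJ}$, and pairs of upper and lower indices are summed. Then $\frac i2\int_\Sigma\omega_J\wedge\bar\omega^I=\delta^I_J$. We shall also use
$$
\phi^K(x)={\rm Im}\int_p^x\omega^K,\qquad \phi^K(\mathfrak A^L\cdot x)=\phi^K(x),\qquad \phi^K(\mathfrak B_L\cdot x)=\phi^K(x)+\delta^K_L .
$$
Put $B_I={\rm ad}\,b_I$. For a word $w=I_1\cdots I_r$, write $b_w=b_{I_1}\cdots b_{I_r}$ and $B_w=B_{I_1}\cdots B_{I_r}$. The two connections are given by
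$$
\mathcal K_{\rm E}=\sum_w g^w{}_J(x,p)\,B_w\,a^J,\qquad
\mathcal J_{\rm DHS}=-\pi\bar\omega^I(x)\,b_I+\sum_w f^w{}_J(x,p)\,B_w\,a^J,
$$
with $g^\emptyset{}_J=f^\emptyset{}_J=\omega_J$. We need the following facts from [1, section 2].

The DHS kernels with $w\ne\emptyset$ are $\partial_x$-exact and smooth for $x\ne p$. They satisfy
$$
\bar\partial_xf^{Iw}{}_J=-\pi\,\bar\omega^I\wedge f^w{}_J+2\pi i\,\delta_{w,\emptyset}\,\delta^I_J\,\delta(x,p).\tag{2.1}
$$
In terms of the Arakelov Green function $\mathcal G(x,y)\sim-\ln|x-y|^2$, one has for $w\neq\emptyset$
$$
f^{Iw}{}_J(x,p)=-\frac i2\int_\Sigma\partial_x\mathcal G(x,y)\;\bar\omega^I(y)\wedge f^w{}_J(y,p).\tag{2.2}
$$
The $\mathfrak A$-periods of the Enriquez connection are given by Bernoulli numbers,
$$
\oint_{\mathfrak A^K}\mathcal K_{\rm E}=\sum_{r\ge0}(-2\pi i)^r\,\frac{{\rm Ber}_r}{r!}\,B_K^{\,r}\,a^K\qquad(\text{no sum on }K).\tag{2.3}
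$$

**Theorem 2.1** ([1, sections 3.1 and 3.2]). *There are unique Lie series $\xi^I$ and $\eta_I=b_I+O(b^2)$ in $b$, with $[\eta_I,\xi^I]=0$, such that the solution of*
$$
d\,\mathcal U=\mathcal J_{\rm DHS}(x;\xi,\eta)\,\mathcal U,\qquad\mathcal U(p)=1,
$$
*which is smooth on $\tilde\Sigma$, satisfies $\mathcal U(\mathfrak A^K\cdot x)=\mathcal U(x)$ and $\mathcal U(\mathfrak B_K\cdot x)=\mathcal U(x)e^{2\pi ib_K}$. Let $\tilde a$ be the solution, linear in $a$, of $[\eta_I,\tilde a^I]=[b_I,a^I]$. Then (1.1) holds with $\hat a=\tilde a+\xi$ and $\hat b=\eta$. Equivalently,*
$$
\mathcal K_{\rm E}(x;a,b)=\mathcal U^{-1}\,\mathcal J^{(1,0)}_{\rm DHS}(x;\tilde a,\eta)\,\mathcal U .\tag{2.4}
$$

## 3 An integral equation for the gauge transformation

We fix a system of cylinders. In this section we first make $\mathcal U$ single-valued, then invert the $\bar\partial$-operator, and finally reduce the convergence of (1.1) to three conditions.

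### 3.1 Removing the monodromy

Cutting $\Sigma$ along the circles $v=m_K$ gives a planar surface $\Sigma^c$ containing $p$, on which $\mathcal U$ is single-valued. The value of $\mathcal U$ at the top of $C_K$ equals its value on the other side of the cut, multiplied on the right by $e^{2\pi ib_K}$. Define
$$
s_K=v/m_K,\qquad\sigma^K=d\bar z/m_K\qquad\text{on }C_K,
$$
and extend both by zero to $\Sigma^c$, so that $\bar\partial s_K=\frac i2\sigma^K$. At each point at most one $s_K$ is non-zero. Hence
$$
W=\mathcal U\,\exp\Big(-2\pi i\sum_Ks_Kb_K\Big)
$$
has Lipschitz coefficients on the closed surface $\Sigma$, and $W(p)=1$. From $\bar\partial\,\mathcal U=-\pi\bar\omega^K\eta_K\,\mathcal U$ we obtain
$$
\bar\partial W=\pi\big(Wb_K\,\sigma^K-\eta_KW\,\bar\omega^K\big).\tag{3.1}
$$

### 3.2 Inverting the $\bar\partial$-operator

Let $\tau_x(y)=\partial_y\big(\mathcal G(y,p)-\mathcal G(y,x)\big)$. This is a differential of the third kind, with residues $1$ at $x$ and $-1$ at $p$. For a bounded $(0,1)$-form $\alpha$, set
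$$
\langle\alpha\rangle_J=\frac i2\int_\Sigma\omega_J\wedge\alpha,\qquad (P\alpha)(x)=\frac1{2\pi i}\int_\Sigma\tau_x\wedge\alpha .
$$
Stokes's theorem gives $P\bar\partial F=F-F(p)$, $\langle\bar\partial F\rangle_J=0$ and $P\bar\omega^K=0$. By the Hodge decomposition,
$$
\alpha=\langle\alpha\rangle_J\,\bar\omega^J+\bar\partial P\alpha,\qquad(P\alpha)(p)=0 .\tag{3.2}
$$
Moreover $\langle\sigma^K\rangle_J=\langle\bar\omega^K\rangle_J=\delta^K_J$. On continuous functions $F$ we define bounded operators and functionals by
$$
S^KF=\pi P(F\sigma^K),\quad T^KF=\pi P(F\bar\omega^K),\quad S^K_JF=\langle F\sigma^K\rangle_J,\quad T^K_JF=\langle F\bar\omega^K\rangle_J .
$$
They act on series coefficient by coefficient. For $w=I_1\cdots I_r$ we write $T^w=T^{I_1}\cdots T^{I_r}$.

**Proposition 3.1.** *The series $V=W-1$ and $\eta$ satisfy*
$$
\begin{aligned}
V&=S^K(b_K+Vb_K)-T^K(\eta_KV),\\
\eta_J-b_J&=S^K_J(Vb_K)-T^K_J(\eta_KV).
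\end{aligned}\tag{3.3}
$$
*The terms of degree $r$ on the right involve only terms of $V$ and $\eta$ of degree less than $r$.*

*Proof.* Apply $P$ and $\langle\cdot\rangle_J$ to (3.1). The last statement holds because $V$ and $\eta$ have no constant term. ∎

The recursion (3.3) determines $\mathcal U$ and $\hat b$ to all orders, without reference to $\xi$ or to path-ordered exponentials.

### 3.3 A criterion for convergence

Write $\eta_J=\sum_w\eta_J^w\,b_w$.

**Proposition 3.2.** *Suppose that $\rho>0$ satisfies the following conditions:*

- *(i) $\|V\|_\rho<1$;*
- *(ii) $\sum_{|w|\ge2}|w|\,|\eta^w_J|\,\rho^{|w|-1}<1$ for every $J$;*
- *(iii) $\sum_w\lambda^{|w|}\|T^w\|<\infty$ for $\lambda=2\max_I\|\eta_I\|_\rho$.*

*Then $R\ge\rho$. Moreover $\sum_w\rho^{|w|}\big(|f^w{}_J|+|g^w{}_J|\big)$ converges locally uniformly away from the preimages of $p$.*

*Proof.* By (i), the series $W^{\pm1}$ have finite norm. A compact subset of $\tilde\Sigma$ is covered by finitely many pieces on which $\mathcal U$ is $W$ times a fixed product of exponentials. Hence $\mathcal U^{\pm1}$ converge.

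*The series $\xi$.* Since the kernels $f^w{}_J$ with $w\ne\emptyset$ are $\partial$-exact,
$$
\xi^J=\frac i2\int_\Sigma(\partial\,\mathcal U)\,\mathcal U^{-1}\wedge\bar\omega^J,\qquad(\partial\,\mathcal U)\,\mathcal U^{-1}=\big(\partial W+\pi Wb_K\,\bar\sigma^K\big)W^{-1}.
$$
Each coefficient of $W$ satisfies $\|\partial W^w\|_{L^2}=\|\bar\partial W^w\|_{L^2}$ by Stokes's theorem. By (3.1), the sum of these norms with weights $\rho^{|w|}$ is finite. Thus $\|\xi^J\|_\rho<\infty$.

*The series $\tilde a$.* For any $F$, a telescoping sum gives $[b_w,F]=\sum_{w=w'Iw''}[b_I,\,b_{w''}Fb_{w'}]$. Therefore
$$
[\eta_J,\tilde a^J]=[b_I,\mathcal D^I_J\,\tilde a^J],\qquad\mathcal D^I_JF=\sum_{w',w''}\eta_J^{w'Iw''}\,b_{w''}Fb_{w'} .
$$
If series $F^I$ are linear in $a$ and $[b_I,F^I]=0$, then all $F^I$ vanish. Indeed, in each degree the terms of $b_IF^I$ with the most letters to the left of $a$ cannot cancel against $F^Ib_I$. It follows that $a^I=\mathcal D^I_J\tilde a^J$. Condition (ii) gives $\|\mathcal D-1\|<1$ for the norm $\sum_J\|F^J\|_\rho$, and so $\|\tilde a^J\|_\rho<\infty$.

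*The connections.* Let $\alpha$ be a bounded $(0,1)$-form. By (3.2), (2.1) and $(P\alpha)(p)=0$,
$$
\int_\Sigma f^{Iw}{}_J\wedge\alpha=\int_\Sigma(P\alpha)\,\bar\partial f^{Iw}{}_J=\int_\Sigma f^w{}_J\wedge(\pi P\alpha)\,\bar\omega^I .
$$
Iterating this identity gives
$$
\frac i2\int_\Sigma f^{I_1\cdots I_r}{}_J\wedge\alpha=T^{I_r}_J\,T^{I_{r-1}}\cdots T^{I_1}(\pi P\alpha).
$$
Fix a smooth metric and take the supremum over $|\alpha|\le1$. Condition (iii) then yields $\sum_w\lambda^{|w|}\|f^w{}_J\|_{L^1}<\infty$.

The integral kernel in (2.2) is $O(|x-y|^{-1})$. By Young's inequality it maps $L^1\to L^{3/2}\to L^4\to L^\infty$. Three applications give
$$
\sum_{|w|\ge4}\lambda^{|w|}\sup_\Sigma|f^w{}_J|<\infty ,
$$
and the finitely many remaining kernels are smooth off $p$. Since ${\rm ad}\,\eta_I$ has norm at most $\lambda$, both $\mathcal J_{\rm DHS}(x;\xi,\eta)$ and $\mathcal J_{\rm DHS}(x;\tilde a,\eta)$ converge. So do $d\,\mathcal U$ and, by (2.4), $\mathcal K_{\rm E}$.

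For the last statement, note that $\lambda\ge2\rho$ and that $g^w{}_J$ is the coefficient of the word $b_wa^J$ in $\mathcal K_{\rm E}$. ∎

## 4 Bounding the radius from below

The geometric input is the following proposition, whose proof is given in appendix A.

**Proposition 4.1.** *There is an absolute constant $C$ such that, for every system of cylinders of margin $\mu$,*
$$
\|S^K\|\le\frac C\mu,\qquad\|T^K\|\le\frac{Ch}\mu,\qquad\|S^K_J\|\le\frac{Ch}{\mu^2},\qquad\|T^K_J\|\le\frac{Ch^2}{\mu^2}.
$$

We take $C\ge1$ and set
$$
c_1=\frac{Ch}\mu,\qquad c_2=\frac{Ch^3}{\mu^2},\qquad\rho_0=\frac1{12\,c_1c_2}.
$$
Then $c_1$ bounds $\sum_K\|S^K\|$, and $c_2$ bounds the sum over $K$ of each of the other three norms.

**Theorem 4.2.** *One has $\|V\|_{\rho_0}\le\frac13$ and $\|\hat b_J-b_J\|_{\rho_0}\le\rho_0$. Furthermore $R\ge\rho_0/4$.*

*Proof.* Truncate $V$ and $\eta-b$ after degree $n$. Let $x_n$ be the $\rho_0$-norm of the truncated $V$, and $z_n$ the largest $\rho_0$-norm of the truncated $\eta_J-b_J$. Then $x_0=z_0=0$, and (3.3) gives
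$$
x_{n+1}\le c_1\rho_0(1+x_n)+c_2(\rho_0+z_n)\,x_n,\qquad z_{n+1}\le c_2(2\rho_0+z_n)\,x_n .
$$
Assume that $x_n\le4c_1\rho_0$, which is at most $\frac13$, and that $z_n\le\rho_0$. Then
$$
x_{n+1}\le c_1\rho_0\big(\tfrac43+8c_2\rho_0\big)\le4c_1\rho_0,\qquad z_{n+1}\le12\,c_1c_2\rho_0^2=\rho_0 .
$$
This proves the two norm bounds by induction. In particular $\sum_{|w|=r}|\eta^w_J|\le\rho_0^{1-r}$ for all $r$.

Now take $\rho=\rho_0/4$ in Proposition 3.2. Condition (i) holds. The sum in (ii) is at most $\sum_{r\ge2}r\,4^{1-r}=\frac79$. Finally $\lambda\le4\rho=\rho_0$, so the sum in (iii) is at most $\sum_r(c_2\rho_0)^r<\infty$. ∎

*Proof of item 1 of Theorem 1.3.* The first statement is Theorem 4.2. For the second, let $h\ge2$. By Bers's theorem, the hyperbolic surface $\Sigma$ has a pants decomposition by geodesics whose lengths are bounded in terms of $h$ [18, chapter 5]. Choose $h$ of them with connected complement. By the collar lemma [18, chapter 4], they have disjoint annular neighbourhoods whose moduli are bounded below in terms of $h$. Discarding at most half of one annulus removes $p$. We obtain a system of cylinders, for a suitable marking, whose margin depends only on $h$. For $h=1$, take the period in the standard fundamental domain. ∎

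**Remark 4.3.** The inverse automorphism, which is the second construction of [1] up to an inner factor, converges as well. Indeed $\|\eta(b)-b\|\le\rho_0/16$ whenever $\|b_K\|\le\rho_0/4$. Solving $b=\eta-(\eta(b)-b)$ degree by degree therefore gives a series $b(\eta)$ with $\|b(\eta)\|_{\rho_0/8}\le\rho_0/4$. Then $a=\mathcal D(\hat a-\xi)$ converges too.

## 5 Bounding the radius from above

The coefficient of $B_K^{\,r}a^K$ in (2.3) has modulus $2\zeta(r)$ for even $r\ge2$, while $\|B_K^{\,r}a^K\|_\rho=(2\rho)^r$. Hence $R\le\frac12$.

At genus one this obstruction comes from the connections alone, since $\hat b=b$ and $\mathcal U$ is an exponential. The next theorem shows that higher genus is different, and completes the proof of item 2.

**Theorem 5.1.** *Suppose that $Y^{KL}\ne0$ for some $K\ne L$. For every $\rho>\frac12$ there is an index $I$ with $\|\eta_I\|_\rho=\infty$.*

*Proof.* Suppose that all these norms are finite. Substitute the matrices
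$$
b_K=\begin{pmatrix}\beta/2&0\\0&-\beta/2\end{pmatrix},\qquad b_L=\begin{pmatrix}0&\varepsilon\\0&0\end{pmatrix},
$$
with $\varepsilon\neq0$ small, and set the other $b_I$ to zero. Since $\eta_I$ is a Lie series,
$$
\eta_I=\delta_I^K\,b_K+n_I(\beta)\,b_L ,
$$
where $n_I$ is holomorphic on the disc $|\beta|<2\rho$. This disc contains $\beta=1$.

For small $\beta$, the series $\mathcal U$ converges by Theorem 4.2. It is upper triangular, with diagonal entries $e^{\pm\pi i\beta\phi^K}$. The function $F=\mathcal U_{12}/(\varepsilon\,\mathcal U_{11})$ vanishes at $p$ and satisfies
$$
\bar\partial F=-\pi\,n_I(\beta)\,\bar\omega^I\,e^{-2\pi i\beta\phi^K},\qquad F(\mathfrak B_K\cdot x)=e^{-2\pi i\beta}F(x),\qquad F(\mathfrak B_L\cdot x)=F(x)+2\pi i .
$$
It is invariant under the other generators.

Consider meromorphic one-forms $\theta$ with at most simple poles over $p$, with multiplier $e^{2\pi i\beta}$ along $\mathfrak B_K$ and multiplier $1$ along the other generators. They are the sections of a line bundle of degree $2h-1$, whose first cohomology vanishes. By Grauert's theorem they form a holomorphic vector bundle over the $\beta$-plane. Since the plane is Stein, this bundle has a holomorphic section $\theta_\beta$ with $\theta_1=\omega^K$.

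The form $F\theta_\beta$ is bounded near $p$. It matches across all the cuts of $\Sigma^c$ except the $L$-th, where it jumps by $2\pi i\theta_\beta$. Stokes's theorem gives, for small $\beta$,
$$
n_I(\beta)\;\frac i2\int_\Sigma e^{-2\pi i\beta\phi^K}\,\theta_\beta\wedge\bar\omega^I=\oint_{\mathfrak A^L}\theta_\beta .\tag{5.1}
$$
Both sides are holomorphic for $|\beta|<2\rho$, so (5.1) holds at $\beta=1$. There $e^{-2\pi i\phi^K}$ is single-valued and
$$
e^{-2\pi i\phi^K}\omega^K=-\frac1\pi\,\partial\,e^{-2\pi i\phi^K}.
$$
The left side of (5.1) therefore vanishes. The right side equals $Y^{KL}\ne0$, which is a contradiction. ∎

## 6 Pinching the $\mathfrak A$-cycles

Let $\Sigma_m$ be the surface obtained by giving each $C_K$ the length $m$. The complement of the cylinders, which we call the core, is fixed together with $p$ and the margin. In this section the constants $C$ may depend on the core and on $\rho$, but not on $m$ or $x$. We shall approximate $S^K$ and $T^K$ by an operator on an interval, whose powers can be computed.

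### 6.1 The limiting operator

For a continuous function $F$, let $F_K(s)$ be its mean over the circle $v=ms$ of $C_K$. Define $Q^KF$ to vanish outside $C_K$, and on $C_K$ set
$$
Q^KF=-2\pi i\Big(\int_0^sF_K(s')\,ds'-s\int_0^1F_K(s')\,ds'\Big),\qquad s=v/m .
$$
This operator annihilates constants and maps $e^{2\pi ins}$ to $-(e^{2\pi ins}-1)/n$. Hence, for $r\ge2$,
$$
(Q^K)^rF=\sum_{n\ne0}\Big(-\frac1n\Big)^r\,\widehat{F_K}(n)\,\big(e^{2\pi ins}-1\big)\qquad\text{on }C_K .
$$
Together with the direct bound for $r=1$, this shows that
$$
\|(Q^K)^r\|\le4\pi\quad(r\ge1),\qquad Q^KQ^L=0\quad(K\ne L).\tag{6.1}
$$

**Lemma 6.1.** *One has $\|S^K-Q^K\|+\|T^K-Q^K\|\le C/m$.*

*Proof.* Give $\Sigma_m$ a conformal metric which is fixed on the core and equals $|dz|$ on the cylinders. Lemmas A.1 and A.2 give
$$
|\omega_J|\le C,\qquad|\tau_x(y)|\le C\big(1+d(y,x)^{-1}+d(y,p)^{-1}\big).
$$
In particular, the integral of $|\tau_x|$ over the core, or over any band of height one, is at most $C$.

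Put $E(v)=e^{-2\pi v}+e^{-2\pi(m-v)}$. Fourier expansion on $C_L$ gives $|\omega_J/dz-\delta^L_J|\le CE$. It follows that $Y_{IJ}=m\,\delta_{IJ}+O(1)$ and $Y^{IJ}=\delta^{IJ}/m+O(m^{-2})$. Thus $|\bar\omega^K-\sigma^K|$ is at most $C/m$ on the core, and at most $C(E/m+m^{-2})$ on each cylinder. Integrating against $|\tau_x|$ gives $\|S^K-T^K\|\le C/m$.

Next, the definition of $S^K$ reads
$$
(S^KF)(x)=-\frac1m\int_{C_K}\frac{\tau_x}{dz}\,F\,du\,dv .\tag{6.2}
$$
Let $\tau^0(v)$ be the period of $\tau_x$ on the circle of height $v$. The non-constant Fourier modes of $\tau_x$ decay exponentially away from the ends of $C_K$ and from the height of $x$. Hence $\int_{C_K}|\tau_x/dz-\tau^0|\,du\,dv\le C$.

The function $\tau^0$ is constant, except that it drops by $2\pi i$ at the height $v(x)$ when $x\in C_K$. Its mean is $O(1/m)$, by (6.2) and $S^K1=(S^K-T^K)1$. Therefore
$$
\tau^0(v)=2\pi i\big(\mathbf 1_{v<v(x)}-v(x)/m\big)+O(1/m)
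$$
if $x\in C_K$, and $\tau^0=O(1/m)$ otherwise. Substitution into (6.2) gives $\|S^K-Q^K\|\le C/m$. ∎

### 6.2 The limiting radius

**Theorem 6.2.** *For each $\rho<\frac12$ and all sufficiently large $m$,*
$$
\|V\|_\rho+\max_J\|\hat b_J-b_J\|_\rho\le C/m .
$$
*Moreover $R(\Sigma_m)\to\frac12$ as $m\to\infty$.*

*Proof.* Set $\mathcal Q=-\sum_KQ^KB_K$. By (6.1), $\mathcal Q^r=(-1)^r\sum_K(Q^K)^rB_K^{\,r}$ has norm at most $4\pi h(2\rho)^r$. Thus $(1-\mathcal Q)^{-1}$ is bounded uniformly in $m$. Since $Q^K1=0$, the first equation of (3.3) can be written as
$$
(1-\mathcal Q)V=(S^K-Q^K)(b_K+Vb_K)-(T^K-Q^K)(b_KV)-T^K\big((\eta_K-b_K)V\big).
$$
Define $x_n$ and $z_n$ as in the proof of Theorem 4.2, now with the weight $\rho$. Lemma 6.1 and Proposition 4.1 give
$$
x_{n+1}\le C_1\Big(\frac{1+x_n}m+z_nx_n\Big),\qquad z_{n+1}\le C_1(1+z_n)\,x_n ,
$$
with $C_1$ independent of $m$. For large $m$, induction yields $x_n\le3C_1/m$ and $z_n\le6C_1^2/m$. This proves the first statement.

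To apply Proposition 3.2, choose $\rho<\rho'<\frac12$. The first statement at $\rho'$ implies that, for large $m$, conditions (i) and (ii) hold at $\rho$ and that $\lambda\le2\rho'<1$.

For (iii), consider the series $\mathbf T=T^Kb_K$ and $\mathbf Q=Q^Kb_K$, with operator coefficients and the norm $\|\cdot\|_{2\rho'}$. By (6.1), $(1-\mathbf Q)^{-1}$ is bounded uniformly in $m$. By Lemma 6.1, $\mathbf T-\mathbf Q=O(1/m)$. Hence $(1-\mathbf T)^{-1}=\sum_wT^wb_w$ has finite norm for large $m$, which is (iii).

We conclude that $\liminf R(\Sigma_m)\ge\frac12$. The opposite bound was proved in section 5. ∎

This completes the proof of Theorem 1.3.

## 7 Convergence in several variables

The connections on the configuration space of $n$ points [2, 4] take values in the completion of the graded Lie algebra $\mathfrak t_{h,n}$. It has generators $a_i^I$, $b_{iI}$ and $t_{ij}=t_{ji}$, and the following relations for distinct $i,j,k$:
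$$
\begin{gathered}
[a_i^I,a_j^J]=[a_i^I,t_{jk}]=0,\\
[b_{iI},b_{jJ}]=[b_{iI},t_{jk}]=0,\qquad[b_{iI},a_j^J]=\delta_I^J\,t_{ij},\qquad[b_{iI},a_i^I]=-\sum_{j\ne i}t_{ij}.
\end{gathered}\tag{7.1}
$$
The second line implies $[b_{iI}+b_{jI},t_{ij}]=0$. As in [4, section 2], we split the generating series of the kernels as
$$
\sum_wg^w{}_J(x,y)B_w=\mathbf W_J(x;B)-\mathbf X(x,y;B)B_J,\qquad\sum_wf^w{}_J(x,y)B_w=\boldsymbol\Phi_J(x;B)-\mathbf G(x,y;B)B_J .
$$
The connections are $\mathcal K=\sum_iK_i$ and $\mathcal J=\sum_i\big(J_i-\pi\bar\omega^I(x_i)b_{iI}\big)$, where
$$
K_i=\mathbf W_J(x_i;B_i)a_i^J+\sum_{j\ne i}\mathbf X(x_i,x_j;B_i)t_{ij},\qquad J_i=\boldsymbol\Phi_J(x_i;B_i)a_i^J+\sum_{j\ne i}\mathbf G(x_i,x_j;B_i)t_{ij}.
$$
We use the following properties from [4].

- The form $K_i$ is meromorphic. It has trivial $\mathfrak A$-monodromy, and it is conjugated by $e^{-2\pi ib_{jK}}$ when $x_j$ moves along $\mathfrak B_K$.
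- The form $J_i$ is single-valued.
- In the fundamental domain, both forms are locally bounded apart from simple poles at $x_i=x_j$ with residue $-t_{ij}$.
- The differential equations for $\boldsymbol\Phi$ and $\mathbf G$, together with the second line of (7.1), give
$$
\bar\partial_jJ_i+\pi\bar\omega^I(x_j)\wedge[b_{jI},J_i]=0\qquad\text{for all }j,\text{ off the diagonals.}\tag{7.2}
$$

The formal relation between $\mathcal K$ and $\mathcal J$ is due to D'Hoker and Schlotterer [4]. We include a short derivation of the version in which all base points equal $p$, since this version makes the convergence visible.

**Theorem 7.1.** *Put $\mathcal U=\prod_i\mathcal U(x_i;b_i)$, $\hat a_i=\hat a(a_i,b_i)$ and $\hat b_i=\eta(b_i)$. There is an absolute constant $c'>0$ such that, for every $n$, all series in*
$$
\mathcal K(a,b,t)=\mathcal U^{-1}\mathcal J(\hat a,\hat b,t)\,\mathcal U-\mathcal U^{-1}d\,\mathcal U\tag{7.3}
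$$
*converge absolutely at each configuration of distinct points, for elements of any Banach algebra that satisfy (7.1) and $\|b_{iI}\|\le c'\mu^3/h^4$. The identity (7.3) then holds in that algebra.*

*Proof.* We first check that $\hat a,\hat b,t$ satisfy the second line of (7.1). Only $[\hat b_{jL},\hat a_i^J]=\delta^J_Lt_{ij}$ is not immediate from Theorem 2.1.

Write $\eta_I=b_JD^J_I(b)$. Then ${\rm ad}\,\eta_I=B_JD^J_I(B)$, so $a^J=D^J_I(B)\tilde a^I$ by the argument in the proof of Proposition 3.2. Let $\bar w$ be the reverse of the word $w$. We have $B_{j,w}t_{ij}=(-1)^{|w|}B_{i,\bar w}t_{ij}$, and the coefficients of a Lie series satisfy $\eta_L^{wJ}=(-1)^{|w|}\eta_L^{J\bar w}$. Hence
$$
[\hat b_{jL},a_i^J]=\sum_w\eta_L^{wJ}B_{j,w}\,t_{ij}=D^J_L(B_i)\,t_{ij}.
$$
Since $\hat b_j$ commutes with $b_i$ and the matrix $D$ is invertible, the claim follows.

The right side of (7.3) is a $(1,0)$-form. Its $i$-th component $K_i'$ is holomorphic off the diagonals by (7.2), and has the same monodromy as $K_i$. It also has the same residues, because $\mathcal U(x;b_i)\,\mathcal U(x;b_j)=\mathcal U(x;b_i+b_j)$ commutes with $t_{ij}$. If $K_i'-K_i$ were non-zero, its lowest-degree part would be single-valued and holomorphic on $\Sigma^n$, and hence independent of the $x_j$ with $j\ne i$. Setting all these $x_j$ equal to $p$ reduces $K_i'=K_i$ to (1.1). This proves (7.3) formally.

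By the last relation in (7.1), $K_i$ is a one-variable connection plus the series $\big(\mathbf X(x_i,x_j;B_i)-\mathbf X(x_i,y;B_i)\big)t_{ij}$, where $y$ is an auxiliary puncture. The coefficients of these series are differences of kernels $g^w{}_J$. The same holds for $J_i$ and $f^w{}_J$.

It remains to bound the kernels with an arbitrary second argument $y$. The $C_K$ contain a system of cylinders of margin $\mu/6$ that avoids $y$. Theorem 4.2 and Proposition 3.2 therefore give a radius of convergence at least $c\,(\mu/6)^3/h^4$, for one lift of $y$. Changing the lift multiplies the generating series by a matrix of entire series in $B$ [1, section 2.1]. Since $\|B_{iI}\|\le2\|b_{iI}\|$ and $\|{\rm ad}\,\hat b_{iI}\|\le4\max_K\|b_{iK}\|$, all series converge if $c'$ is small enough. ∎

## A Proof of Proposition 4.1

In this appendix $C$ denotes absolute constants. For a $(1,0)$-form $\theta$ and a $(0,1)$-form $\alpha$, we write $|\theta||\alpha|$ for the measure $|\frac i2\theta\wedge\alpha|$. Then
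$$
|\pi P\alpha(x)|\le\int_\Sigma|\tau_x||\alpha|,\qquad|\langle\alpha\rangle_J|\le\int_\Sigma|\omega_J||\alpha| .\tag{A.1}
$$
We first bound $\tau_x$ and $\omega_J$ pointwise, and then integrate these bounds.

### A.1 Pointwise bounds

Let $\theta$ be holomorphic on $\Sigma\smallsetminus\{x,p\}$. We say that $\theta$ has *size at most* $N$ if
$$
|e^*\theta/d\zeta|(0)\le N/\delta
$$
for every injective holomorphic map $e$ of a disc $|\zeta|<\delta$ into $\Sigma\smallsetminus\{x,p\}$.

A *flat disc* of radius $r$ is an open subset of $\Sigma$ which a primitive of $\theta$ maps biholomorphically onto a Euclidean disc of radius $r$. By Bloch's theorem, whose constant exceeds $\frac13$ [17], the image of $e$ contains a flat disc of radius $\frac\delta3|e^*\theta/d\zeta|(0)$. So if all flat discs have radius at most $r$, then $\theta$ has size at most $3r$.

**Lemma A.1.** *The form $\tau_x$ has size at most $3\pi$.*

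*Proof.* On a regular level set of $\mathcal G(\cdot,p)-\mathcal G(\cdot,x)$, the form $\tau_x$ is purely imaginary and has constant sign. By the residue theorem, the level set has total length $2\pi$ in the metric $|\tau_x|$. The vertical chords of a flat disc are embedded arcs of level sets. Hence $2r\le2\pi$. ∎

**Lemma A.2.** *The form $\omega_J$ has size at most $Ch/\mu$.*

*Proof.* Lengths and areas refer to the metric $|\omega_J|$. Cut $\Sigma$ along the $h$ circles $v=\epsilon$, where $0<\epsilon<\mu$. The function $\psi={\rm Im}\int\omega_J$ is single-valued on the resulting planar surface. We claim that
$$
{\rm area}\big(\psi^{-1}(Z)\big)\le|Z|\tag{A.2}
$$
for every measurable $Z\subset\mathbb R$ that contains the values of $\psi$ on the boundary.

Let $I$ be the interval between the values of $\psi$ at two corresponding points on the two sides of the $J$-th cut. Then $|I|=Y_{JJ}$, which is the total area. Consider a regular value $\ell\notin Z$. By Cauchy's theorem, the length of $\{\psi=\ell\}$ is the modulus of the sum of the periods of $\omega_J$ over the boundary circles in $\{\psi<\ell\}$. This length is $1$ if $\ell\in I$, and $0$ otherwise. The coarea formula gives ${\rm area}(\psi^{-1}(Z))=|I|-|I\smallsetminus Z|$, which proves (A.2).

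Let $L(\epsilon)$ be the total length of the $2h$ circles $v=\pm\epsilon$, and $A(\epsilon)$ the total area of the $h$ bands $|v|\le\epsilon$. The Cauchy–Schwarz inequality gives $L^2\le2hA'$. The means of $\psi$ on the two boundary circles of the $K$-th band differ by $2\epsilon\,\delta^K_J$. By the maximum principle, the values of $\psi$ on the bands and on the boundary form a set of measure at most $2L+2$. Thus $A\le2L+2$ by (A.2).

Put $\Lambda=13h/\mu$, and suppose that $L>\Lambda$ on the whole interval $(0,\mu)$. Then $A\le3L$, so $A^2\le18hA'$. Integrating from $\mu/2$ to $\mu$ gives $A(\mu/2)\le36h/\mu$. On the other hand, $A(\mu/2)\ge\mu\Lambda^2/(4h)>36h/\mu$. This is a contradiction, so we may choose $\epsilon$ with $L(\epsilon)\le\Lambda$.

Finally, consider a flat disc of radius $r>\Lambda$. The cuts are non-contractible and have length at most $\Lambda$, so they miss the concentric disc of radius $r'=r-\Lambda$. Then (A.2) gives $\pi r'^2\le2r'+2\Lambda$. Hence $r'\le\Lambda$ and $r\le2\Lambda$. ∎

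### A.2 Integrating the bounds

**Lemma A.3.** *If $\theta$ has size at most $N$, then*
$$
\int_\Sigma|\theta||\sigma^K|\le\frac{CN}\mu,\qquad\int_\Sigma|\theta||\bar\omega^K|\le\frac{CNh}\mu .
$$

*Proof.* Each $z\in C_K$ is the centre of an embedded disc of radius $\delta=\min(\mu/2,|z-x|,|z-p|)$, where $x$ or $p$ is omitted if it lies outside the extended cylinder. Since $\int_{C_K}du\,dv/\delta\le2m_K/\mu+2\pi\mu$, the first bound follows.

We record one consequence. The function $s_K-\phi^K$ is single-valued on $\Sigma$ and equals $\frac i2P\sigma^K$. By the first bound, Lemma A.1 and (A.1),
$$
|s_K-\phi^K|\le C/\mu .\tag{A.3}
$$

For the second bound we use the flat metric $|\omega^K|$. Since $\bar\omega^K$ is the harmonic projection of $\sigma^K$, the total area is at most $\|\sigma^K\|_{L^2}^2=1/m_K\le1/\mu$. Let $\mathcal Z$ consist of $x$, $p$ and the zeros of $\omega^K$. The cone angles at the points of $\mathcal Z$ add up to at most $8\pi h$.

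The periods of ${\rm Im}\,\omega^K$ are integers, so the level sets of $\phi^K$ modulo $1$ are compact. The horizontal segments issuing from $\mathcal Z$ therefore end in $\mathcal Z$. There are at most $4h$ of them, and they cut $\Sigma$ into at most $4h$ flat cylinders. Denote their circumferences by $w_j$ and their heights by $H_j$.

We claim that $H_j\le C/\mu$. By the Cauchy–Schwarz inequality, some circle $\gamma$ of $C_K$ has flat length at most $1/\mu$. Either $\gamma$ meets the $j$-th cylinder only within distance $1/\mu$ of its ends, or it lies in a band of height $1/\mu$ inside it. In both cases $\gamma$ misses a subcylinder of height at least $(H_j-3/\mu)/2$. On $\Sigma\smallsetminus\gamma$ the function $\phi^K$ has a continuous branch, whose oscillation is at most $C/\mu$ by (A.3). On the subcylinder this branch is the height function, which proves the claim.

A point $y$ of the $j$-th cylinder is the centre of an embedded flat disc of radius
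$$
\delta(y)=\min\big(\tfrac12,\ \tfrac12w_j,\ d(y,\mathcal Z)\big).
$$
Indeed, the Euclidean disc of this radius maps to $\Sigma$ by a local isometry. If two of its points had the same image, their difference would be a period of $\omega^K$ of modulus less than $1$, and hence real. The horizontal trajectory through $y$ would then close up with length less than $w_j$, which is impossible.

Consequently,
$$
\int_\Sigma|\theta||\bar\omega^K|\le N\int_\Sigma\frac{dA}{\delta}\le N\Big(\frac2\mu+2\sum_jH_j+\int_{d(y,\mathcal Z)<1/2}\frac{dA}{d(y,\mathcal Z)}\Big).
$$
In polar coordinates about the points of $\mathcal Z$, the last integral is at most $4\pi h$. The second bound follows. ∎

Proposition 4.1 follows from (A.1) by applying Lemma A.3 to $\theta=\tau_x$ and to $\theta=\omega_J$, whose sizes are bounded in Lemmas A.1 and A.2. ∎
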